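\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large Maintenance of polymorphism in the stepping stone model\\
with selection fluctuating in space and time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place $N$ haploid individuals at each site of $\Z^d$, let nearby sites exchange
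migrants, and draw the fitnesses afresh at every site in every generation.
With infinite demes and a common pool of migrants, such fluctuations are known to
maintain any number of alleles. We show that, with local migration and genetic drift,
the outcome is decided by the free energy of a directed polymer.
Consider $K$ alleles with independent, identically distributed fitnesses.
If the quenched and annealed free energies agree, as they do for $d\ge3$ and moderate
fluctuations, then all $K$ alleles coexist for large $N$, and the effective number of
alleles in a deme grows at least like a power of $K$.
Otherwise, and in particular for $d=1,2$, this number is at most of order $\log K$ for
every $N$. For two alleles we identify, up to its endpoints, the interval of mean
selection coefficients for which they coexist in large demes.
Outside this interval one allele takes over.
\end{abstract}

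{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS 2020 subject classification:} 60K35 (Primary) 60K37, 92D15 (Secondary)}
\footnotetext{\emph{Key words and phrases:} Fluctuating selection, stepping stone model,
coexistence, directed polymer, oriented percolation}}

\section{Introduction}

A changing environment is one of the oldest explanations of genetic polymorphism and of
species diversity (see e.g.\ \cite{Lev53,Hut61,Gil91}).
In a single haploid population it is not enough: the logarithm of the ratio of two
allele frequencies is a random walk, and it has no equilibrium \cite{Gil73}.
The picture changes in the island model, where infinitely many infinite demes experience
independent environments and share one pool of migrants.
There two alleles with fitness ratio $w$ are both protected if $\E[w]>1$ and
$\E[1/w]>1$, and any number of statistically identical types can coexist;
see \cite{Lev53,Gil74,Che85}.
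General persistence criteria are available for finitely many demes \cite{RS14,BS19}
and for equations with infinite-dimensional state space \cite{FS26}.
The recent paper \cite{ASGK26} argues, by approximate analysis and simulation, that
spatiotemporal noise supports unbounded diversity even under strong competition.

These results leave out genetic drift, by which a rare allele can be lost for good.
Biswas, Etheridge and Klimek \cite[Section~2]{BEK21} describe it as an open question to
characterise when fluctuating environments maintain genetic variation, and they stress
that drift has received little attention. They derive scaling limits of a spatial model
on bounded time intervals.
We study the long-time question in the stepping stone model on $\Z^d$, where demes are
finite, migration is local, and selection need not be weak.
Our main result, Theorem~\ref{T:main}, concerns the amount of variation that can be kept.
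It shows that the unbounded diversity of the island model persists for $d\ge3$ and
moderate fluctuations, and it locates the exact point at which the effective number of
alleles drops from polynomial to at most logarithmic growth in the number of alleles.
Theorem~\ref{T:two} gives the threshold for the coexistence of two alleles.
For $d=1,2$ it is strictly more demanding than the condition of the island model.

The mechanism is easiest to see with two alleles $A$ and $a$, whose fitnesses at site $i$
in generation $t$ are $w_t(i)$ and $1$. Let $m$ be the migration kernel.
As long as $A$ is rare and demes are large, its frequency approximately satisfies
\begin{equation}\label{eq:intro}
X_t(i)=w_t(i)\sum_j m(i-j)X_{t-1}(j).
\end{equation}
This is the recursion for the partition function of a directed polymer, a connection also
used in \cite{OK20}. Its growth rate $\lambda(w)$ is the quenched free energy.
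For non-constant $w$ we have $\E\log w<\lambda(w)\le\log\E[w]$, and the two bounds are the
growth rates in a single population and in the island model.
So if $\E\log w=0$, then each allele grows when it is rare.
For branching random walks in a space-time random environment, Comets and Yoshida
\cite{CY11} and Garet and Marchand \cite{GM13} proved that the sign of the free energy
decides survival. These are the closest rigorous results that we know of.
Their particles do not interact. In our model an allele may do better than
\eqref{eq:intro} predicts, since a bad environment does not harm it where it is fixed.
To prove extinction we therefore show that no line of descent can spend much time in
regions where $A$ is common.

With many alleles, the weight in \eqref{eq:intro} is divided by the local mean fitness of
the competitors. This depends on their composition, which evolves without monotonicity
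and is not known to converge. We avoid analysing it. We condition on all fitnesses of the
rare allele and average the logarithm of the competitors' mean fitness along the
resulting polymer. Whatever the competitors do, the expectation of this average is at
most the growth rate of their best fixed mixture, which is the log-optimal portfolio of
Kelly \cite{Kel56}. For finitely many identically distributed competitors this rate is
strictly less than $\log\E[w]$. Hence every allele is protected if
$\lambda(w)=\log\E[w]$. If instead $\lambda(w)<\log\E[w]$, then a very diverse population
has mean fitness close to $\E[w]$, and all alleles would decline at once.
Since frequencies sum to one, such a state cannot last.

Some of our tools are standard. Negative moments are used as Lyapunov functions as in
\cite{BS19}. The passage to finite demes is a comparison with oriented percolation, which
yields coexistence in constant environments in \cite{Dur02,BEM07} and takeover in
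\cite{CDP13}. The questions that we leave open are listed in Remarks~\ref{r:open}
and~\ref{r:two}.

\subsection{Notation}
\begin{enumerate}
\item Let $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$, and let $\wedge$ denote the minimum.
We write $|i|$ for the $\ell^1$-norm on $\Z^d$, $e_1$ for the first unit vector,
$B_r=\{i\colon|i|\le r\}$, and $\#B$ for the size of a set $B$.
\item Throughout, $m$ is a probability distribution on $\Z^d$ with $m(i)=m(-i)$ which is
positive on $B_1$ and vanishes outside $B_R$, where $R\in\N$.
A \emph{path} is a sequence $(\gamma_t)$ in $\Z^d$ with $m(\gamma_t-\gamma_{t-1})>0$.
\item Let $v$ be a positive random variable with $\log v$ bounded, and let $v_t(i)$,
$t\in\N$, $i\in\Z^d$, be independent copies. For $s\le t$ we set
\[
Z_{s,t}(j,i)=\sum_{\gamma\colon\gamma_s=j,\,\gamma_t=i}\ \prod_{u=s+1}^t
m(\gamma_u-\gamma_{u-1})v_u(\gamma_u),\qquad
Z_{s,t}(i)=\sum_jZ_{s,t}(j,i),
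\]
and $Z_n=Z_{0,n}(0)$. The \emph{free energy} is
$\lambda(v)=\lim_{n\to\infty}\frac1n\E\log Z_n$; see Lemma~\ref{l:polymer}.
\item By $\pi$ we denote the probability that two independent random walks with step
distribution $m$, started at the same site, meet at some positive time.
Thus $\pi<1$ if and only if $d\ge3$.
\item The set of probability vectors of length $K$ is $\Delta_K$, and $\Delta_K^{\Z^d}$
carries the product topology. The positive constants $c$ and $C$ may change from line to
line.
\end{enumerate}

\section{Main result}

Each generation consists of migration, selection and random sampling, in this order.

\begin{definition}[Stepping stone model with fluctuating selection]\label{d:model}
Let $K\ge2$, $N\in\N\cup\{\infty\}$ and $b>0$. Let $(w_{k,t}(i))_{k\le K}$, $t\in\N$,
$i\in\Z^d$, be independent copies of a random vector $(w_1,\dots,w_K)$ with values in
$[e^{-b},e^b]^K$, independent of the initial state $X_0\in\Delta_K^{\Z^d}$. For $t\in\N$ put
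\begin{equation}\label{eq:model}
\begin{gathered}
x_{k,t}(i)=\sum_jm(i-j)X_{k,t-1}(j),\qquad
\bar w_t(i)=\sum_kw_{k,t}(i)x_{k,t}(i),\\
q_{k,t}(i)=\frac{w_{k,t}(i)x_{k,t}(i)}{\bar w_t(i)}.
\end{gathered}
\end{equation}
If $N<\infty$, then, given all fitnesses and $X_0,\dots,X_{t-1}$, the vectors $NX_t(i)$,
$i\in\Z^d$, are independent and multinomial with parameters $N$ and $q_t(i)$.
If $N=\infty$, then $X_t=q_t$.

An \emph{equilibrium} is a translation invariant stationary distribution $\nu$ of $(X_t)$.
It is \emph{polymorphic} if almost surely every allele is present at some site, and the
alleles \emph{coexist} if there is a polymorphic equilibrium.
The \emph{effective number of alleles} is
\[
n_e(\nu)=\Big(\E_\nu\sum_kX_{k,0}(0)^2\Big)^{-1}\in[1,K].
\]
\end{definition}

\begin{theorem}[Polynomial or logarithmic diversity]\label{T:main}
Let $w$ be a non-constant positive random variable with $\log w$ bounded, and let
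$w_1,\dots,w_K$ be independent copies of $w$. There are constants $c,C>0$, depending only
on $m$ and the law of $w$, such that the following holds for every $K\ge2$.
\begin{enumerate}
\item The $K$ alleles coexist for all sufficiently large $N$ if
\begin{equation}\label{eq:K}
\E\log\frac{w_1+\dots+w_{K-1}}{K-1}<\lambda(w).
\end{equation}
\item If $\lambda(w)=\log\E[w]$, then \eqref{eq:K} holds, and there are polymorphic
equilibria $\nu_N$ with
\[
\liminf_{N\to\infty}n_e(\nu_N)\ge cK^{1/(2d+3)}.
\]
If $\pi\E[w^2]<\E[w]^2$, then $\lambda(w)=\log\E[w]$, and the lower bound improves to $cK$.
\item If $\lambda(w)<\log\E[w]$, then for every $N\in\N\cup\{\infty\}$ and every
equilibrium $\nu$,
\[
n_e(\nu)\le C\log\big(1+(K\wedge N)\big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:open}
Exactly one of parts 2 and 3 applies to each $w$. Part 2 applies if $d\ge3$ and the
coefficient of variation of $w$ is small. If $d\le2$, then $\lambda(w)<\log\E[w]$ for
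every non-constant $w$, so part 3 applies. This is proved in \cite{CV06,Lac10} for the
simple random walk and in \cite{JL25} for general walks; it is not used in our proofs.
In the case of part 3 we do not know whether $n_e$ is in fact bounded, or whether alleles
can coexist in arbitrarily large numbers. In part 2 the deme size that we need depends
on $K$.
\end{remark}

We realise the sampling at $(t,i)$ by an independent uniform random variable. Then
$X_t(i)$ is a function of $X_{t-1}$ on $i+B_R$ and of random variables attached to $(t,i)$.
Let $\F_t$ be generated by $X_0$ and by all these variables up to time $t$.
The chain is Feller, and with $\kappa=e^{-2b}\min_{B_1}m$ we have
\begin{equation}\label{eq:kappa}
q_{k,t}(i)\ge\kappa X_{k,t-1}(j)\qquad\text{whenever }|i-j|\le1.
\end{equation}
Let $X^N$ and $X^\infty$ have the same fitnesses and the same initial state.
The map \eqref{eq:model} is Lipschitz and of finite range, so Chebyshev's inequality and
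induction on $t$ give
\begin{equation}\label{eq:approx}
\lim_{N\to\infty}\ \sup_{X_0,\,i}\ \P\big(|X^N_{k,t}(i)-X^\infty_{k,t}(i)|>\eps\big)=0
\qquad\text{for all }k,\ t\text{ and }\eps>0.
\end{equation}

The first lemma collects facts about polymers. They are known for the simple random walk
\cite{CH04,CV06,AZ13}, and we include the short proofs for our kernel.

\begin{lemma}[Free energy]\label{l:polymer}
Let $|\log v|\le b$. Then $\lambda=\lambda(v)$ exists and $\E\log v\le\lambda\le\log\E[v]$.
The first inequality is strict unless $v$ is constant. Moreover,
\begin{align}
\P\big(Z_n>e^{(\lambda+\eps)n}\big)&\le e^{-\eps^2n/(2b^2)}
&&\text{for all }n\in\N,\ \eps>0,\label{eq:upper}\\
\E\log Z_{0,n}(0,0)&\ge\lambda n-C\sqrt n\log n
&&\text{for all even }n\in\N.\label{eq:p2p}
\end{align}
If $\pi\E[v^2]<\E[v]^2$, then $\sup_n\E[Z_n^2]/\E[v]^{2n}<\infty$ and $\lambda=\log\E[v]$.
\end{lemma}

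\begin{proof}
We have $Z_{s+n}=\sum_jZ_{0,s}(j)Z_{s,s+n}(j,0)$, so $\E\log Z_n$ is superadditive by
Jensen's inequality. Hence $\lambda$ exists and equals $\sup_n\frac1n\E\log Z_n$.
Clearly $\E\log Z_n\le n\log\E[v]$. Since $Z_2=v_2(0)\sum_jm(j)v_1(j)$, we have
$\E\log Z_2\ge2\E\log v$, strictly unless $v$ is constant.

Changing the weights of one generation changes $\log Z_n$ and $\log Z_{0,n}(j,0)$ by at
most $2b$. The method of bounded differences \cite{McD89} gives \eqref{eq:upper}. It also
gives $\E[Z_{0,n}(j,0)^\theta]\le\exp(\theta a_n+\theta^2b^2n/2)$, where
$a_n=\max_j\E\log Z_{0,n}(j,0)$. For $\theta\in(0,1]$, subadditivity of
$y\mapsto y^\theta$ yields
$\E[Z_{rn}^\theta]\le(\sum_j\E[Z_{0,n}(j,0)^\theta])^r$.
We apply Jensen's inequality and let $r\to\infty$ to obtain
\[
\lambda n\le a_n+\theta b^2n/2+\theta^{-1}\log\#B_{Rn}.
\]
By the symmetry of $m$, both factors on the right of
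$Z_{0,2n}(0,0)\ge Z_{0,n}(0,j)Z_{n,2n}(j,0)$ have the law of $Z_{0,n}(j,0)$.
So $\E\log Z_{0,2n}(0,0)\ge2a_n$, and $\theta=n^{-1/2}$ gives \eqref{eq:p2p}.

Finally, $\E[Z_n^2]/\E[v]^{2n}\le\E[(\E[v^2]/\E[v]^2)^J]$, where $J$ is the total number of
meetings of two independent walks with the same starting point. Since
$\P(J>r)=\pi^r$, the bound is finite under the stated condition. Then
$\inf_n\P(Z_n\ge\E[v]^n/2)>0$ by the Paley--Zygmund inequality, and \eqref{eq:upper}
forces $\lambda=\log\E[v]$.
\end{proof}

We now turn to a single allele $k$. The following condition compares its free energy with
the best mixture of its competitors.

\begin{assumption}[Protection of allele $k$]\label{ass}
Possibly after dividing all fitnesses by one of them, which does not change the model,
$w_k$ is independent of $(w_l)_{l\ne k}$ and
\[
\lambda(w_k)>g:=\max_{y\in\Delta_{K-1}}\E\log\sum_{l\ne k}y_lw_l .
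\]
\end{assumption}

Fix $n$, build $Z$ from the weights $w_{k,t}(i)$, and let
\[
Q_{k,t}(i)=\frac{Z_{0,t}(0,i)Z_{t,n}(i,0)}{Z_{0,n}(0,0)},\qquad 1\le t\le n.
\]
This is the probability that the polymer from $(0,0)$ to $(n,0)$ visits $(t,i)$.
It depends only on the fitnesses of allele $k$, and $\sum_iQ_{k,t}(i)=1$.
Let $N=\infty$ and $X_{k,0}(0)>0$. If we iterate \eqref{eq:model}, keep only the paths
from $0$ to $0$, and apply Jensen's inequality, we get
\begin{equation}\label{eq:jensen}
\log\frac{X_{k,n}(0)}{X_{k,0}(0)}\ \ge\ \log Z_{0,n}(0,0)
-\sum_{t=1}^n\sum_iQ_{k,t}(i)\log\bar w_t(i).
\end{equation}

\begin{lemma}[Recovery from low frequency]\label{l:moment}
Let Assumption~\ref{ass} hold and let $N=\infty$. There are $\theta>0$ and $C_*\in\N$ such
that, for every deterministic initial state with $X_{k,0}(0)>0$,
\[
\E\big[X_{k,t}(i)^{-\theta}\big]\le C_*\qquad\text{whenever}\quad
t\ge C_*\big(1+|i|-\log X_{k,0}(0)\big).
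\]
\end{lemma}

\begin{proof}
By \eqref{eq:p2p} we can fix $n$ with $\E\log Z_{0,n}(0,0)\ge ng+2$.
At $(t,i)$ let $y_l=x_{l,t}(i)/(1-x_{k,t}(i))$ for $l\ne k$, with $y$ uniform if
$x_{k,t}(i)=1$. Put $u_t(i)=\sum_{l\ne k}y_lw_{l,t}(i)$. Then
\begin{equation}\label{eq:u}
\bar w_t(i)\le u_t(i)\big(1+e^{2b}x_{k,t}(i)\big).
\end{equation}
The vector $(w_{l,t}(i))_{l\ne k}$ is independent of the pair $(y,Q_{k,t}(i))$.
Therefore $\E[Q_{k,t}(i)\log u_t(i)]\le g\,\E[Q_{k,t}(i)]$, and
\[
D:=\log Z_{0,n}(0,0)-\sum_{t=1}^n\sum_iQ_{k,t}(i)\log u_t(i)-1
\]
satisfies $\E[D]\ge1$. Also $|D|\le D_0$ for a constant $D_0\ge1$ that does not depend on
the initial state. For $\theta=1/(2D_0^2)$ it follows that
$\E[e^{-\theta D}]\le1-\theta+\theta^2D_0^2=1-\theta/2$.

If $x_{k,t}(i)\le e^{-2b}/n$ at all points with $Q_{k,t}(i)>0$, then \eqref{eq:jensen} and
\eqref{eq:u} give $X_{k,n}(0)\ge e^DX_{k,0}(0)$. Otherwise there is a path from a point
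with $x_{k,t}(i)>e^{-2b}/n$ to $(n,0)$. Along a path the frequency drops by at most a
constant factor per step, so $X_{k,n}(0)\ge\delta$ for a constant $\delta>0$. Hence
\[
\E\big[X_{k,n}(0)^{-\theta}\big]\le(1-\theta/2)X_{k,0}(0)^{-\theta}+\delta^{-\theta}.
\]
By \eqref{eq:kappa} we have $X_{k,|i|}(i)\ge\kappa^{|i|}X_{k,0}(0)$. From time $|i|$ on we
iterate the last display at site $i$, and we use \eqref{eq:kappa} for the remaining steps.
For $t=|i|+rn+s$ with $0\le s<n$ this gives
\[
\E\big[X_{k,t}(i)^{-\theta}\big]\le\kappa^{-\theta n}
\Big((1-\theta/2)^r\big(\kappa^{|i|}X_{k,0}(0)\big)^{-\theta}+2\delta^{-\theta}/\theta\Big),
\]
which implies the claim.
\end{proof}

To pass to finite demes we use oriented percolation. Let the points of $\Z^d\times\Z$ be
independently closed with probability $p$ and open otherwise. The \emph{backward cluster}
of $(z,l)$ is defined by
\[
\C_0(z,l)=\{z\},\qquad
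\C_{s+1}(z,l)=\bigcup\big\{\{y,y+e_1\}\colon y\in\C_s(z,l),\ (y,l-s)\text{ is open}\big\}.
\]
Let $\tau(z,l)\in\N\cup\{\infty\}$ be the first $s$ for which $\C_s(z,l)$ is empty.
The event $\{\tau(z,l)=s\}$ depends only on the levels $l-s+1,\dots,l$.
The next lemma is the usual contour estimate, cf.\ \cite{Dur84}.

\begin{lemma}\label{l:contour}
If $0<p\le6^{-4}$, then for all $s,r\in\N$,
\[
\P(\tau=s)\le(18\sqrt p)^s\qquad\text{and}\qquad\P(0<\#\C_s\le r)\le p^{-r}2^{-s}.
\]
\end{lemma}

\begin{proof}
We have $\P(\tau=1)=p$. Let $\tau=s\ge2$, and identify $(z+ue_1,l-u-v)$ with the unit
square centred at $(u,v)\in\N_0^2$. The open squares that are reached form a finite
edge-connected set. It contains $(0,0)$ and a square with $u+v=s-2$. Its outer boundary is
a circuit of some length $n\ge2s$ through the lower side of $(0,0)$, and there are at most
$3^n$ such circuits. Half of the edges of the circuit have their outward normal pointing
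up or to the right. The squares across these edges are closed, and there are at least
$n/4$ of them. So $\P(\tau=s)\le\sum_{n\ge2s}(3p^{1/4})^n\le2(9\sqrt p)^s$.
The second bound follows from $p^r\,\P(0<\#\C_s\le r)\le\P(\tau=s+1)$.
\end{proof}

For $L\in\N$ we put $T=3C_*L$ and define the events
\begin{equation}\label{eq:G}
G(z,l)=\big\{X_{k,lT}(Lz)\ge e^{-L}\big\},\qquad z\in\Z^d,\ l\in\N_0.
\end{equation}

\begin{lemma}[Block comparison]\label{l:block}
Let Assumption~\ref{ass} hold and let $p\in(0,1)$. For every sufficiently large $L$ there
is $N_0$ with the following property. For $N\ge N_0$ and any initial law, the model can be
coupled with the percolation so that the percolation is independent of $X_0$ and
$G(z,l)$ occurs whenever $G(y,0)$ occurs for some $y\in\C_l(z,l)$.
\end{lemma}

\begin{proof}
For $l\in\N$ let $\chi_l(z)=0$ on $(G(z,l-1)\cup G(z+e_1,l-1))\setminus G(z,l)$, and let
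$\chi_l(z)=1$ otherwise. Let $p'=2C_*(2e^{-L})^\theta$. Since $T\ge C_*(1+2L)$,
Lemma~\ref{l:moment}, Markov's inequality and \eqref{eq:approx} give
$\P(\chi_l(z)=0\,|\,\F_{(l-1)T})\le p'$ for $N\ge N_0(L)$.
Given $\F_{(l-1)T}$, the variable $\chi_l(z)$ depends only on the random variables attached
to sites in $Lz+B_{RT}$. So the field $\chi_l$ has dependence range at most $6C_*R$, which
does not depend on $L$.

By \cite{LSS97}, a $\{0,1\}$-valued field on $\Z^d$ with a given range of dependence
dominates the product measure of density $1-p$ once its marginal means are close enough
to $1$. This applies for large $L$. We use it conditionally on the past for
$l=1,2,\dots$ in turn. This yields a percolation, independent of $X_0$, in which
$\chi_l(z)=1$ at all open points with $l\ge1$. The levels $l\le0$ are added independently.
The claim follows by induction along an open path.
\end{proof}

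\begin{proposition}[Protected alleles]\label{p:protect}
\begin{enumerate}
\item If Assumption~\ref{ass} holds for allele $k$ and $N$ is large, then allele $k$
survives forever with positive probability from every initial state in which it is present.
\item If Assumption~\ref{ass} holds for every allele, then for large $N$ there are
polymorphic equilibria $\nu_N$. They can be chosen so that each weak limit point as
$N\to\infty$ is an equilibrium for $N=\infty$ under which $\log X_{k,0}(0)$ is integrable
for all $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part 1 is trivial for $N=\infty$. For $N<\infty$, a site where allele $k$ is present is
fixed for it one generation later with positive probability. So we may assume $G(0,0)$.
By Lemma~\ref{l:block} it suffices to have an infinite sequence of open points $(z_l,l)$,
$l\ge1$, with $z_1=0$ and $z_{l+1}\in\{z_l,z_l-e_1\}$. By symmetry this has probability
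$\P(\tau=\infty)$, which is positive for small $p$.

For part 2 we start with all frequencies equal to $1/K$. Let $\eta\in(0,1)$.
If $e^{-L}\le1/K$, then $\P(G(0,l))\ge\P(\tau=\infty)\ge1-\eta/(2K)$ for small $p$ and
large $L$ and $N$. By \eqref{eq:kappa} and \eqref{eq:approx}, on $G(0,l)$ the frequency at
the origin stays above $\kappa^Te^{-L}/2$ for the next $T$ generations with conditional
probability at least $1-\eta/(2K)$, if $N$ is large. We do this for each allele and find
$\delta>0$ and $N_0$ such that
\begin{equation}\label{eq:tight}
\P\big(\min_kX_{k,t}(0)\ge\delta\big)\ge1-\eta\qquad\text{for all }t\in\N_0,\ N\ge N_0.
\end{equation}
By compactness and the Feller property, the Ces\`aro averages of the laws of $X_t$ have a
limit point, and it is an equilibrium. It satisfies \eqref{eq:tight} because the event
there is closed. The set of states in which some allele is absent everywhere is absorbing
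and translation invariant. Conditioning on its complement therefore gives a polymorphic
equilibrium $\nu_N$, which still satisfies \eqref{eq:tight}.

A limit point $\nu$ of $(\nu_N)$ is an equilibrium for $N=\infty$ by \eqref{eq:approx}.
Since $\eta$ is arbitrary, all frequencies are $\nu$-almost surely positive.
Stationarity and Lemma~\ref{l:moment} give
$\E_\nu[X_{k,0}(0)^{-\theta}\wedge M]\le C_*+M\nu(X_{k,0}(0)<\eps)$ for all $M,\eps>0$.
Letting $\eps\to0$ and then $M\to\infty$ proves the integrability.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:main}}]
Dividing all fitnesses by $\E[w]$, we may assume that $\E[w]=1$. Let $|\log w|\le b$ and
let $\sigma^2>0$ be the variance of $w$. By concavity and symmetry, the maximum in
Assumption~\ref{ass} is attained at the uniform vector. So part 1 follows from
Proposition~\ref{p:protect}. The left side of \eqref{eq:K} is negative by Jensen's
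inequality, so \eqref{eq:K} holds for all $K$ if $\lambda(w)=0$.

Put $h_t(i)=\sum_kx_{k,t}(i)^2$. In an equilibrium $\nu$ the number $\bar h=\E[h_t(i)]$
does not depend on $(t,i)$. We have $\bar h\le1/n_e(\nu)$ by convexity, and
$1/n_e(\nu)\le e^{4b}\bar h$ if $N=\infty$. We will use that
\begin{equation}\label{eq:log}
\begin{gathered}
\E[\bar w_t(i)\,|\,\F_{t-1}]=1,\qquad
\E[(\bar w_t(i)-1)^2\,|\,\F_{t-1}]=\sigma^2h_t(i),\\
\log y\le(y-1)-\tfrac12e^{-2b}(y-1)^2\quad\text{for }0<y\le e^b.
\end{gathered}
\end{equation}

\textbf{We first prove the general lower bound in part 2.}
Since $n_e$ is weakly continuous, it suffices to bound $\bar h$ for $N=\infty$ and a limit
point $\nu$ as in Proposition~\ref{p:protect}. Under $\nu$ the left side of
\eqref{eq:jensen} has mean zero. We average over $k$ and use \eqref{eq:p2p} with
$\lambda=0$. With $\bar Q_t(i)=\frac1K\sum_kQ_{k,t}(i)$ and $n$ even, this gives
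\[
-C\sqrt n\log n\le\sum_{t=1}^n\sum_i\E\big[\bar Q_t(i)\log\bar w_t(i)\big].
\]
The variables $Q_{k,t}(i)\in[0,1]$, $k\le K$, are independent with a common mean
$\mu_t(i)$. So $\bar Q_t(i)$ has variance at most $\mu_t(i)/K$, and each summand is at
most $\mu_t(i)\E\log\bar w_1(0)+b\sqrt{\mu_t(i)/K}$. Each $\mu_t$ is a probability
distribution on $B_{Rn}$. Hence \eqref{eq:log} and the Cauchy--Schwarz inequality give
\[
\tfrac12e^{-2b}\sigma^2\bar h\le-\E\log\bar w_1(0)
\le Cn^{-1/2}\log n+b\sqrt{\#B_{Rn}/K}.
\]
The choice $n=2\lceil K^{1/(d+1)}\rceil$ yields $\bar h\le CK^{-1/(2d+3)}$.

\textbf{Next we prove the linear lower bound.}
Let $\pi\E[w^2]<1$. By Lemma~\ref{l:polymer}, $\lambda(w)=0$ and
$M:=\sup_n\E[Z_n^2]<\infty$. Let $\nu$ be as before. Let $W_{k,t}(i)=Z_{0,t}(i)$, built
from the fitnesses of allele $k$, and put $V_{k,t}=\sum_jm(j)W_{k,t-1}(j)$. Consider
\[
\Phi_t=\frac1K\sum_k\E\Big[W_{k,t}(0)\log\frac{W_{k,t}(0)}{X_{k,t}(0)}\Big].
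\]
This is finite. It is nonnegative because $X_{k,t}(0)\le1$ and $\E[W_{k,t}(0)]=1$.
We now drop the site $0$ from the notation. We have $W_{k,t}=w_{k,t}V_{k,t}$ and
$W_{k,t}/X_{k,t}=\bar w_tV_{k,t}/x_{k,t}$. The function $(u,v)\mapsto u\log(u/v)$ is
convex, so translation invariance gives
\[
\Phi_t\le\Phi_{t-1}+\E[S_t\log\bar w_t],\qquad\text{where }S_t=\frac1K\sum_kw_{k,t}V_{k,t}.
\]
Let $\bar V_t=\frac1K\sum_kV_{k,t}$, so that $S_t\ge e^{-b}\bar V_t$. By \eqref{eq:log},
\[
\E[S_t\log\bar w_t]\le\sigma^2\,\E\Big[\frac1K\sum_kV_{k,t}x_{k,t}\Big]
-\tfrac12e^{-3b}\sigma^2\,\E[\bar V_th_t].
\]
The $V_{k,t}$, $k\le K$, are independent with mean $1$ and second moment at most $M$.
By the Cauchy--Schwarz inequality and $h_t\le1$, the first expectation on the right is at
most $(M\bar h/K)^{1/2}$ and the second is at least $\bar h-(M\bar h/K)^{1/2}$.
The resulting upper bound on $\Phi_t-\Phi_{t-1}$ does not depend on $t$. As $\Phi_t\ge0$
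for all $t$, this bound cannot be negative. Hence $\bar h\le(1+2e^{3b})^2M/K$.

\textbf{Finally we prove part 3.}
Let $\lambda(w)<0$, and start from any equilibrium $\nu$, for any $N$. Fix $k$, and let
$\mathcal G$ be generated by $X_0$ and all fitnesses of allele $k$. Given
$\mathcal G$ and $\F_{t-1}$, the variable $\bar w_t(i)-1$ has mean
$x_{k,t}(i)(w_{k,t}(i)-1)$ and second moment at most $Ch_t(i)$.
Since $1/y=1-(y-1)+(y-1)^2/y$, we obtain
\[
\E[X_{k,t}(i)\,|\,\mathcal G,\F_{t-1}]\le w_{k,t}(i)x_{k,t}(i)
+Cx_{k,t}(i)\big(x_{k,t}(i)+h_t(i)\big).
\]
Let $f_{k,t}(i)=\E[x_{k,t}(i)(x_{k,t}(i)+h_t(i))\,|\,\mathcal G]$, and let $I_k$ be the
indicator that allele $k$ is present in $B_{Rn}$ at time $0$. We condition the last display
on $\mathcal G$, iterate it, and use $X_{k,n}(0)\le1$. With $Z$ built from the fitnesses of
allele $k$, this gives
\[
\E[X_{k,n}(0)\,|\,\mathcal G]\le I_k\,(Z_n\wedge1)+C\sum_{t=1}^n\sum_if_{k,t}(i)Z_{t,n}(i,0).
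\]
Here $I_k$ is independent of $Z_n$, the variable $f_{k,t}(i)$ is independent of
$Z_{t,n}(i,0)$, and $\sum_i\E[Z_{t,n}(i,0)]=1$. Moreover $\sum_k\E[f_{k,t}(i)]=2\bar h$ and
$\sum_kI_k\le(K\wedge N)\,\#B_{Rn}$. Taking expectations and summing over $k$, we find
\[
1\le(K\wedge N)\,\#B_{Rn}\,\E[Z_n\wedge1]+2Cn\bar h .
\]
By \eqref{eq:upper}, $\E[Z_n\wedge1]\le2e^{-cn}$. So the first term is at most $1/2$ for
some $n$ of order $\log(1+(K\wedge N))$, and then $n_e(\nu)\le1/\bar h\le4Cn$.
This completes the proof of Theorem~\ref{T:main}.
\end{proof}

\section{Two-allele model}

For $K=2$, Definition~\ref{d:model} is a spatial version of the model of Karlin and
Levikson \cite{KL74}. We call the alleles $A$ and $a$ and allow any dependence between
their fitnesses, since only the ratio $w=w_A/w_a$ matters. In this section $X_t(i)$,
$x_t(i)$ and $q_t(i)$ refer to allele $A$, we choose $b$ with $|\log w|\le b$, and for
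finite $N$ the initial frequencies are multiples of $1/N$.
We state the threshold first. Its proof follows after two lemmas.

\begin{theorem}[Coexistence or takeover]\label{T:two}
Let $\lambda_A=\lambda(w)$ and $\lambda_a=\lambda(1/w)$. The following holds for all
sufficiently large $N\in\N$.
\begin{enumerate}
\item If $\lambda_A>0$, then $A$ survives with positive probability from every initial
state in which it is present. If also $\lambda_a>0$, then $A$ and $a$ coexist.
\item If $\lambda_A<0$, then $A$ dies out almost surely from every initial state with
finitely many copies of $A$. Moreover, $\P(X_t(0)>0)\to0$ as $t\to\infty$ for every
translation invariant initial law under which $a$ is almost surely present.
In particular, $A$ and $a$ do not coexist.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:two}
Write $\log w=\alpha+\omega$ with $\omega$ centred and non-constant. For large $N$ the
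alleles coexist if
\[
-\lambda(e^{\omega})<\alpha<\lambda(e^{-\omega}),
\]
and one of them takes over if $\alpha$ lies outside the closure of this interval.
By Lemma~\ref{l:polymer} the interval contains $0$ in every dimension. It is contained in
the interval $(-\log\E[e^\omega],\log\E[e^{-\omega}])$ of the island model. The two agree
if $d\ge3$ and $\omega$ is small, and both endpoints differ if $d\le2$
(see Remark~\ref{r:open}).

At an endpoint shared with the island model there is no coexistence for any $N$. Indeed,
$wx/(1-x+wx)$ is strictly concave in $w$ for $0<x<1$. So if $\E[w]\le1$, then
$x_1(0)\in\{0,1\}$ almost surely in every equilibrium, and one allele is fixed everywhere.
We do not decide the remaining boundary case $\lambda_A=0<\log\E[w]$, or its counterpart
for $a$.
\end{remark}

\begin{setting}\label{set}
Let $\lambda_A<0$. Then $\lambda_a\ge-\E\log w\ge-\lambda_A>0$, so allele $a$ satisfies
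Assumption~\ref{ass} with $g=0$.
\begin{enumerate}
\item Let $\theta$, $C_*$, $T=3C_*L$ and $G(z,l)$ be as in Lemma~\ref{l:moment} and
\eqref{eq:G}, for allele $a$.
\item Put $\eps=-\lambda_A/4$, $\delta=1-e^{-\eps}$, $\eta=\eps/(2b)$, $\rho=2R+d$ and
$r=1+C_*(\rho+2R+1)$. None of these depends on $L$ or $N$.
\item Let $H(z,l)$ be the event that $X_t(i)\le\delta$ for all $lT\le t\le(l+1)T$ and all
$i\in Lz+B_{\rho T}$.
\end{enumerate}
\end{setting}

The first lemma says that a small amount of $a$ at one site makes $A$ rare in a large box
at a later time.

\begin{lemma}\label{l:H}
In Setting~\ref{set} let $p\in(0,1)$. For every sufficiently large $L$ there is $N_0$ such
that for all $N\ge N_0$, $z\in\Z^d$ and $l\ge r$,
\[
\P\big(H(z,l)\,\big|\,\F_{(l-r)T}\big)\ge1-p\qquad\text{on }G(z,l-r).
\]
\end{lemma}

\begin{proof}
We may take $z=0$ and $l=r$. First let $N=\infty$, and consider the odds
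$Y_t(i)=X_t(i)/(1-X_t(i))\in[0,\infty]$. Selection multiplies the odds by $w_t(i)$, and
$x\mapsto x/(1-x)$ is convex. Therefore
\begin{equation}\label{eq:odds}
Y_t(i)\le w_t(i)\sum_jm(i-j)Y_{t-1}(j).
\end{equation}
Let $s=(r-1)T$. For $j\in B_{(\rho+2R)T}$ we have $s\ge C_*(1+|j|+L)$, so
Lemma~\ref{l:moment} gives $\P(Y_s(j)>e^{\eps T})\le C_*e^{-\theta\eps T}$.
For $rT\le t\le(r+1)T$, \eqref{eq:upper} gives
$\P(Z_{s,t}(i)>e^{-3\eps T})\le e^{-cT}$, where $Z$ is built from $w$.
We take a union bound over polynomially many points and iterate \eqref{eq:odds}.
With probability tending to $1$ as $L\to\infty$, we get
$X_t(i)\le Y_t(i)\le e^{-2\eps T}\le\delta/2$ for all these $t$ and all $i\in B_{\rho T}$.
Now fix $L$ and apply \eqref{eq:approx}.
\end{proof}

The second lemma shows that all paths spend most of their time where $A$ is rare.
It uses the coupling of Lemma~\ref{l:block}. The initial law enters only through
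\[
\psi_l=\sup_z\P\big(\tau(z,l)=\infty\text{ and }G(z,l)\text{ fails}\big).
\]

\begin{lemma}\label{l:paths}
In Setting~\ref{set} we can choose $p\le6^{-4}$, $L$ and $N_0$ such that the following
holds for $N\ge N_0$ and every initial law. For $i\in\Z^d$, $n\in\N$ and $M\ge n+r$, let
$F$ be the event that some path $\gamma$ with $\gamma_{MT}=i$ has $x_t(\gamma_t)>\delta$
at more than $2\eta nT$ of the times $t\in((M-n)T,MT]$. Then
\[
\P(F)\le2e^{-n}+Cn^{d+1}\sup_{l\ge M-n-r}\psi_l .
\]
\end{lemma}

\begin{proof}
Let $D=\#B_{3C_*R+d}$. Choose $p\le6^{-4}$ so small that $2Dp^{\eta/(r+1)}\le e^{-1}$ and
$2D(36\sqrt p)^\eta\le e^{-1}$. Then choose $L$ and $N_0$ as in Lemmas~\ref{l:block}
and~\ref{l:H}.

The \emph{skeleton} of $\gamma$ is $z_l=\lfloor\gamma_{lT}/L\rfloor$, $M-n\le l\le M$,
with the integer part taken in each coordinate. Since $|z_l-z_{l+1}|\le3C_*R+d$, there are
at most $D^n$ skeletons, and together they use at most $Cn^{d+1}$ points.
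If $H(z_l,l)$ occurs, then $x_t(\gamma_t)\le\delta$ for $lT<t\le(l+1)T$, because
$RT+R+dL\le\rho T$. So on $F$ some skeleton has more than $2\eta n$ indices $l<M$ for which
$H(z_l,l)$ fails. Each such index is of at least one of the following kinds:
\begin{enumerate}
\item[(a)] $G(z_l,l-r)$ occurs and $H(z_l,l)$ fails;
\item[(b)] $\tau(z_l,l-r)<\infty$;
\item[(c)] $\tau(z_l,l-r)=\infty$ and $G(z_l,l-r)$ fails.
\end{enumerate}
The probability that any skeleton has an index of kind (c) is bounded by the last term in
the claim. For the other two kinds we fix a skeleton.

The event in (a) is $\F_{(l+1)T}$-measurable and has probability at most $p$ given
$\F_{(l-r)T}$. Among any $\eta n$ indices, at least $\eta n/(r+1)$ are congruent modulo
$r+1$. So the probability of at least $\eta n$ indices of kind (a) is at most
$2^np^{\eta n/(r+1)}$.

Let $l_1$ be the largest index of kind (b) and let $s_1$ be its value of $\tau$. Given
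$l_j$ and $s_j$, let $l_{j+1}$ be the largest index of kind (b) which is at most
$l_j-s_j$, if there is one, and let $s_{j+1}$ be its value of $\tau$. The intervals
$(l_j-s_j,l_j]$ are disjoint and cover all indices of kind (b). For prescribed $(l_j,s_j)$
the events $\{\tau(z_{l_j},l_j-r)=s_j\}$ depend on disjoint sets of levels, so they are
independent. If $\sum_js_j\ge\eta n$, then by Lemma~\ref{l:contour} their intersection has
probability at most $(36\sqrt p)^{\eta n}\prod_j2^{-s_j}$. We sum over the $s_j$ and over
the at most $2^n$ sets $\{l_j\}$. So the probability of at least $\eta n$ indices of kind
(b) is at most $2^n(36\sqrt p)^{\eta n}$.

Summing both bounds over the skeletons proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:two}}]
If we divide both fitnesses by that of the other allele, then Assumption~\ref{ass} reads
$\lambda_A>0$ for $A$ and $\lambda_a>0$ for $a$. So part 1 follows from
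Proposition~\ref{p:protect}. For part 2 we take $p$, $L$ and $N_0$ from
Lemma~\ref{l:paths} and fix a finite $N\ge N_0$. Constants may now depend on $N$.

\textbf{We first bound the probability that $A$ is present at a given site.}
Let $\zeta_t(j)=X_t(j)/q_t(j)$ if $q_t(j)>0$, and $\zeta_t(j)=1$ otherwise. Given all
fitnesses and $\F_{t-1}$, this variable has mean $1$, and
\begin{equation}\label{eq:zeta}
X_t(j)=\frac{w_t(j)\zeta_t(j)}{1-x_t(j)+w_t(j)x_t(j)}\sum_{j'}m(j-j')X_{t-1}(j').
\end{equation}
The denominator is at least $e^{-\eps}$ if $x_t(j)\le\delta$, and it is always at least
$e^{-b}$. Let $Z=Z_{(M-n)T,MT}(i)$, and let $\tilde Z$ be the same sum over paths with
$w\zeta$ in place of $w$. Given all fitnesses, $\tilde Z$ has mean $Z$. Outside $F$,
iterating \eqref{eq:zeta} gives
$X_{MT}(i)\le e^{(\eps+2\eta b)nT}\tilde Z=e^{2\eps nT}\tilde Z$.
A positive frequency is at least $1/N$. So Markov's inequality yields
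\[
\P(X_{MT}(i)>0)\le\P(F)+\P\big(Z>e^{-3\eps nT}\big)+Ne^{-\eps nT}.
\]
By \eqref{eq:upper} and Lemma~\ref{l:paths} we conclude that, for every initial law,
\begin{equation}\label{eq:final}
\sup_i\P(X_{MT}(i)>0)\le Ce^{-cn}+Cn^{d+1}\sup_{l\ge M-n-r}\psi_l .
\end{equation}
On the event in the definition of $\psi_l$, the set $\C_l(z,l)$ is nonempty, and by
Lemma~\ref{l:block} the event $G(y,0)$ fails for each of its points $y$.

\textbf{Next we consider finitely many initial copies of $A$.}
Then $G(y,0)$ fails for only finitely many $y$, say for $u$ of them, and
Lemma~\ref{l:contour} gives $\psi_l\le p^{-u}2^{-l}$. With $n=\lfloor M/2\rfloor$ the right
side of \eqref{eq:final} decays exponentially in $M$. By time $MT$ allele $A$ can reach
only $O(M^d)$ sites, so the probability that it is still present tends to $0$.

\textbf{Finally we consider translation invariant initial laws.}
Let $\beta>0$. Choose $s\in\N$ such that $a$ is initially absent from $B_s$ with
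probability at most $\beta$. If $a$ is initially present in $j+B_s$, then by
\eqref{eq:kappa} site $j$ is fixed for $a$ at time $s$ with conditional probability at
least $\varrho=(\kappa/N)^{Ns}$. Given $X_0$, these events are independent for sites at
mutual distance greater than $2Rs$. A finite nonempty set $S\subset\Z^d$ contains at least
$\#S/\#B_{2Rs}$ points at such distances. By Markov's inequality, with probability at
least $1-2\beta$, allele $a$ is initially present in $Ly+B_s$ for at least half of these
points $y$. Hence
\[
\P\big(X_s(Ly)>0\text{ for all }y\in S\big)\le2\beta+(1-\varrho)^{\#S/(2\#B_{2Rs})}.
\]
We now take the law of $X_s$ as the initial law. The backward clusters are independent of
the initial state. So Lemma~\ref{l:contour} gives, for every $u\in\N$,
\[
\psi_l\le p^{-u}2^{-l}+2\beta+(1-\varrho)^{u/(2\#B_{2Rs})},
\]
and thus $\limsup_l\psi_l\le2\beta$. If $A$ is absent from $B_{RT}$, then it is absent
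from the origin for the next $T$ generations. Therefore \eqref{eq:final} implies
\[
\limsup_{t\to\infty}\P(X_t(0)>0)\le\#B_{RT}\,\big(Ce^{-cn}+2Cn^{d+1}\beta\big).
\]
The constants do not depend on $\beta$ or $n$. Letting $\beta\to0$ and then $n\to\infty$
completes the proof of Theorem~\ref{T:two}.
\end{proof}

\end{document}
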